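# Handles on singly periodic minimal surfaces with infinitely many ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct properly embedded singly periodic minimal surfaces of every genus, finite or infinite, with infinitely many Scherk-type ends in the quotient. Those with two limit ends form 3-parameter families, in general without any plane of symmetry, and in finite genus they are asymptotic to KMR examples. For those with one limit end the directions of the ends can be prescribed: among monotone sequences of directions with infinitely many values, we determine exactly which ones occur.

## 1. Introduction

In 1835 Scherk [S] found a properly embedded minimal surface invariant by a translation $T$, whose quotient in $\mathbb R^3/T$ is a sphere with four ends asymptotic to flat half-cylinders. Such an end is said to be of *Scherk type*. Its *direction* is the unit vector, orthogonal to $T$, along which it goes to infinity. Karcher's saddle towers [K] have genus zero and any even number $2n\ge4$ of such ends. Throughout the paper, genus and ends refer to the quotient.

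Hauswirth, Morabito and Rodríguez [HMR] constructed examples of arbitrary finite genus of three kinds: with six ends, with two limit ends, and with one limit end. Chen, Connor and Li [CCL] have since obtained any genus with any even number $2n\geq 6$ of almost parallel ends. We are mainly concerned with the other two kinds.

The models with two limit ends are the *KMR examples*. They form a 3-parameter family, and Pérez, Rodríguez and Traizet [PRT] proved that they are the only properly embedded doubly periodic minimal surfaces of genus one with parallel ends. We view them in $\mathbb R^3/T$, where $T$ is the period at the ends, so that they have genus zero. Wei [W], Rossman, Thayer and Wohlgemuth [RTW], and Connor and Weber [CW] added handles periodically, which gives infinite genus in $\mathbb R^3/T$. Mazet and Traizet [MT] added finitely or infinitely many handles to examples in the most symmetric subfamily. In [HMR, Theorem 1.2] there are two 1-parameter families of each finite genus, each with a plane of symmetry. The authors explain that a Jacobi field of the Costa–Hoffman–Meeks surface prevents them from reaching a 3-parameter family.

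Our first result gives such families. Write $\mathbb R^3=\mathbb C\times\mathbb R$ and take $T=(2\pi i,0)$.

**Theorem 1.1.** *For every $\Gamma_0\in\mathbb C\setminus\{1,-1\}$ there exists $\varepsilon>0$ with the following property. For every set $H\subset\mathbb Z$ without two consecutive elements, there is a smooth 3-parameter family*
$$M(H,t,\Gamma),\qquad 0<t<\varepsilon,\quad \Gamma\in\mathbb C,\quad|\Gamma-\Gamma_0|<\varepsilon,$$
*of properly embedded minimal surfaces in $\mathbb R^3/T$ such that:*

1. *$M(H,t,\Gamma)$ has genus $\#H$, infinitely many horizontal Scherk-type ends and two limit ends.*
2. *Its flux along a neck separating the two limit ends is $4\pi(-t^2\overline\Gamma,\,t)$.*
3. *$M(\emptyset,t,\Gamma)$ is a KMR example. If $H$ is finite, each limit end of $M(H,t,\Gamma)$ is asymptotic to a translate of $M(\emptyset,t,\Gamma)$.*
4. *If $\operatorname{Re}\Gamma\cdot\operatorname{Im}\Gamma\ne0$, its only possible symmetries are translations and point reflections. If moreover no nontrivial isometry of $\mathbb Z$ preserves $H$, it has no nontrivial symmetry in $\mathbb R^3/T$.*

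Thus all three components of the flux vary freely, and $\varepsilon$ does not depend on the number or the position of the handles.

The models with one limit end are the genus zero saddle towers of Mazet, Rodríguez and Traizet [MRT], which are built from unbounded convex polygons. In positive genus, [HMR, Theorem 1.3] gives a 1-parameter family near a degenerate limit. We add handles without assuming that the saddle tower is close to such a limit.

A *unit polygon* is a convex domain $\Omega\subset\mathbb R^2$ bounded by a connected polygonal line with edges $[a_j,a_{j+1}]$ of length one. Here $j\in\mathbb Z$, or $j\in\mathbb Z/2n\mathbb Z$ with $n\geq3$. Let $u_j$ be the outer unit normal of $[a_j,a_{j+1}]$ and $\alpha_j\in[0,\pi)$ the exterior angle at $a_j$. For $c\in(0,1]$, consider the condition
$$|a_i-a_j|\ge1+c\quad\text{for all non-adjacent vertices with $i-j$ odd.}\tag{1.1}$$
In the next two theorems $T=(0,0,2)$.

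**Theorem 1.2.** *For every $c\in(0,1]$ there exists $\alpha_*>0$ with the following property. Let $\Omega$ be a unit polygon satisfying (1.1), and let $J$ be any set of even indices with $0<\alpha_j<\alpha_*$ for $j\in J$. Then there is a properly embedded minimal surface in $\mathbb R^3/T$ of genus $\#J$ with one Scherk-type end of direction $u_j$ for each edge. It has no other end if $\Omega$ is bounded, and exactly one other end, a limit end, if $\Omega$ is unbounded.*

**Theorem 1.3.** *Let $(\theta_j)_{j\in\mathbb Z}$ be a nondecreasing sequence which takes infinitely many values and lies in an interval of length $2\pi$. Let $k\in\{0,1,2,\dots,\infty\}$. The following are equivalent:*

1. *There is a properly embedded minimal surface in $\mathbb R^3/T$ of genus $k$ whose ends are one limit end and Scherk-type ends $E_j$, $j\in\mathbb Z$, in counterclockwise order, with directions $e^{i\theta_j}$.*
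2. *$\sup\theta_j-\inf\theta_j\le\pi$.*

Two questions remain open. We do not prove that *every* KMR example admits handles, since Theorem 1.1 holds near the catenoidal limit. For sequences of directions with finitely many values, we obtain only the genera allowed by Theorem 1.2.

Theorem 1.1 is proved by Traizet's method of opening nodes [T1, T2], and does not use the Costa–Hoffman–Meeks surfaces. We follow the ideas of Morabito and Traizet [MoT] for planar ends and of Chen and Traizet [CT] for tori. In particular, we prescribe the flux to make the linearized problem block diagonal. The limiting balance equations are those of [CW, CCL]. The main point is that a handle made of two antipodal necks is nondegenerate for every $\Gamma\neq\pm1$.

For Theorem 1.2 we use the idea of [MT] that a handle is a singular point of a maximal graph. There the period problem is solved with the help of an extra symmetry. Here we solve it by maximizing the area over the positions of the singular points. Embeddedness then follows from the classical relation between minimal graphs and the equation $\det D^2\phi=1$, whose solutions with point singularities are studied in [GMM].

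The paper is organized as follows. Section 2 describes the pieces used for Theorem 1.1, and Section 3 solves their period problem. Section 4 constructs the maximal graphs, and Section 5 studies the associated minimal surfaces. The theorems are proved in Section 6. Appendix A collects the facts about maximal graphs that we use.

## 2. Minimal surfaces close to a horizontal periodic flat annulus

Given $t>0$, a meromorphic function $f$ and a holomorphic 1-form $\omega$, the formulas
$$dZ=\omega-t^2\,\overline{f^2\omega},\qquad dX_3=2t\operatorname{Re}(f\omega)\tag{2.1}$$
define locally a conformal minimal map $X=(Z,X_3)$, with metric $(1+t^2|f|^2)^2|\omega|^2$. Its normal is horizontal exactly where $|f|=1/t$.

### 2.1. The sheets

Put
$$\kappa(z,q)=\frac{z+q}{2(z-q)},\qquad a=\frac{\Gamma_0+1}{\Gamma_0-1}\in\mathbb C\setminus\{0,1\}.$$
Fix $p$ with $p^2=1/a$, and let $r=1/p$. For each $k\in\mathbb Z$ we take a Riemann sphere $\Sigma_k$ and a rational function $f_k$ on it. The poles of $f_k$ are called *nodes*.

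If $k\notin H$ and $k-1\notin H$, the sheet is *plain*, and
$$f_k=\beta\,\kappa(z,1)-\beta\,\kappa(z,q).$$
Its *lower* node is $1$ and its *upper* node is $q$. The central values of the parameters are $\beta=1$ and $q=a$.

If $k\in H$, the sheets $k$ and $k+1$ form a *handle block*, and
$$\begin{aligned}f_k&=(\beta_1+\beta_2)\kappa(z,p)-\beta_1\kappa(z,q_1)-\beta_2\kappa(z,q_2),\\ f_{k+1}&=\beta_1'\kappa(z,q_1')+\beta_2'\kappa(z,q_2')-(\beta_1'+\beta_2')\kappa(z,r).\end{aligned}$$
The lower nodes are $p,q_1',q_2'$ and the upper nodes are $q_1,q_2,r$. The central values are $\beta_i=\beta_i'=\frac12$, $q_1=q_1'=1$ and $q_2=q_2'=-1$.

In all cases $f_k(0)=f_k(\infty)=0$. Each upper node of $\Sigma_k$ is paired with a lower node of $\Sigma_{k+1}$, with $q_i$ paired to $q_i'$. We write $\nu'$ for the partner of a node $\nu$. Each plain sheet and each handle block has its own complex parameters. Together they form a vector $\mathbf x$, which ranges in a small $\ell^\infty$-ball about its central value.

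Fix $\rho>0$ so small that the closed discs of radius $3\rho$ about the central nodes of a sheet are disjoint and miss $0$, and that $v=1/f_k$ is a coordinate on each of them. Let $C_\nu$ be the concentric circle of radius $2\rho$. Let $K\geq1$ bound $|f_k|$ outside the discs of radius $\rho$. There are only three kinds of sheet, so the constants below are independent of $k$ and $H$.

### 2.2. The 1-forms

For a form $\omega_k$ defined on $C_\nu$, put
$$e_m(\nu)=\frac1{2\pi i}\int_{C_\nu}f_k^{m+1}\omega_k .$$
For $m\ge1$, let $\pi_{\nu,m}$ be the polar part at $\nu$ of $v^{-m}dv$, viewed as a rational form in $z$. By Cauchy's formula,
$$|\pi_{\nu,m}|\le CK^m|dz/z|\ \text{ on and outside }C_\nu,\qquad|\pi_{\nu,m}-v^{-m}dv|\le CK^m|dz|\ \text{ inside }C_\nu.\tag{2.2}$$
After enlarging $K$, the same bounds hold for derivatives in $\mathbf x$ of any fixed order on the circles $C_\mu$. Consider the system
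$$\omega_k=\frac{dz}z-\sum_{\nu\in\Sigma_k}\sum_{m\ge1}(-t^2)^m\,\overline{e_m(\nu')}\,\pi_{\nu,m},\qquad k\in\mathbb Z,\tag{2.3}$$
and set $S_k=\{z\in\mathbb C^*:|f_k|\le1/t\}$.

**Proposition 2.1.** *For $t$ small, (2.3) has a unique solution that is uniformly bounded on the circles $C_\nu$. It depends smoothly on $(t,\mathbf x)$, and on these circles $\omega_k-dz/z$ and its derivative in $\mathbf x$ are $O(t^2)$. Moreover:*

*(a) $\omega_k$ is holomorphic on $\{z\in\mathbb C^*:|f_k|<1/(Kt^2)\}$. It has simple poles at $0$ and $\infty$, with residue $1$ at $0$. On $S_k$,*
$$|\omega_k-dz/z|\le Ct^2(1+|f_k|)\,|dz/z|.$$

*(b) Near $\nu$, for $Kt^2<|v|<1/K$, we have $\omega_k=\sum_{m\in\mathbb Z}e_m(\nu)v^m\,dv$, and*
$$e_{-m}(\nu)=-(-t^2)^m\,\overline{e_m(\nu')}\qquad(m\ge1).\tag{2.4}$$

*(c) Let $e_m^0$ be the value of $e_m$ for the form $dz/z$. Then $|e_m-e_m^0|\le Ct^2K^m$ and $|e^0_m|\le CK^m$ for $m\ge0$, and $|e_{-m}|\le C(Kt^2)^m$ for $m\ge1$. The same bounds hold for the derivatives in $\mathbf x$.*

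**Proof.** Work in the Banach space of bounded families of continuous forms on the circles $C_\nu$. We have $|e_m(\nu)|\le CK^m\|\omega\|$ for $m\geq0$. By (2.2), the double sum in (2.3) is a real-linear operator of norm $O(t^2)$. It depends smoothly on $(t,\mathbf x)$, and its $\mathbf x$-derivative is also $O(t^2)$. The Neumann series gives the first assertions.

By (2.2), the $m$-th term of (2.3) is at most $C(Kt^2\max(K,|f_k|))^m|dz/z|$, which gives (a). Comparing polar parts gives (b), and (c) follows. ∎

We glue the boundary circle of $S_k$ around $\nu$ to the one around $\nu'$. The gluing extends to collars as the anticonformal map
$$v\,\overline{v'}=-t^2,$$
where $v'$ is the coordinate at $\nu'$. The resulting surface $\Sigma$ is orientable, because the sheets can be oriented alternately. We call the glued circles *waists*.

**Lemma 2.2.** *Suppose that*
$$e_0(\nu)=-e_0(\nu')\in\mathbb R,\qquad e_1(\nu)+e_1(\nu')=0.\tag{2.5}$$
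*Then the differentials (2.1) of the two sheets agree near the waist and have no period along it. The flux along the waist, oriented as $C_\nu$, is $4\pi(-t^2\overline{e_1(\nu)},\,t\,e_0(\nu))$.*

**Proof.** Denote by $f,\omega$ and $f',\omega'$ the data on the two sides. Then
$$f\omega=\sum_m e_m(\nu)v^m\frac{dv}v,\qquad\overline{f'\omega'}=-\sum_m(-t^2)^m\,\overline{e_m(\nu')}\,v^{-m}\frac{dv}v .$$
These agree, by (2.4) at $\nu$ and $\nu'$ and by (2.5). Since $t^2f\overline{f'}=-1$, it follows that $\omega=-t^2\overline{f'^2\omega'}$ and $\omega'=-t^2\overline{f^2\omega}$. So the differentials agree.

The period of $X_3$ is $2t\operatorname{Re}(2\pi i\,e_0(\nu))=0$. The period of $Z$ is $2\pi i\,(e_{-1}(\nu)+t^2\overline{e_1(\nu)})$, which vanishes because $e_{-1}(\nu)=t^2\overline{e_1(\nu')}$. The flux is the period of the conjugate differential $\big(-i\omega-it^2\overline{f^2\omega},\ 2t\operatorname{Im}(f\omega)\big)$. ∎

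## 3. The matching of the periods

The forms $f_k\omega_k$ and $f_k^2\omega_k$ are holomorphic at $0$ and $\infty$. Hence
$$\sum_{\nu\in\Sigma_k}e_0(\nu)=\sum_{\nu\in\Sigma_k}e_1(\nu)=0.\tag{3.1}$$

Each handle block carries one more cycle. It goes in $S_k$ from the point $v=t$ near $q_1$ to the point $v=t$ near $q_2$, and returns in $S_{k+1}$. We take it to consist of real segments in the annuli $t\le|v|\le1/(2K)$, joined by arcs which depend smoothly on $\mathbf x$ and not on $t$. Let $(\Pi_h,\Pi_3)$ be the integral of (2.1) along this cycle.

Integrating the Laurent series term by term and using Proposition 2.1(c), we get
$$\begin{aligned}\Pi_h&=\log\frac{q_2}{q_1}-\log\frac{q_2'}{q_1'}+O(t),\\ \frac{\Pi_3}{2t\log t}&=\operatorname{Re}(\beta_1-\beta_2+\beta_1'-\beta_2')+O\Big(\frac1{|\log t|}\Big),\end{aligned}\tag{3.2}$$
and the same estimates hold for the derivatives in $\mathbf x$. We choose the arcs so that the two logarithms cancel at the central value.

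On a plain sheet with lower node $\nu$ we impose
$$e_0(\nu)=1,\qquad e_1(\nu)=\Gamma.\tag{3.3}$$
On a handle block we impose
$$e_0(p)=1,\quad e_0(r)=-1,\quad e_0(q_1)+\overline{e_0(q_1')}=0,\quad\operatorname{Im}e_0(q_1)=0,\quad\frac{\Pi_3}{2t\log t}=0,\tag{3.4}$$
$$e_1(p)=\Gamma,\quad e_1(r)=-\Gamma,\quad e_1(q_1)+e_1(q_1')=0,\quad\Pi_h=0.\tag{3.5}$$
By (3.1), these equations imply (2.5) at every node.

**Proposition 3.1.** *There exists $\varepsilon>0$, independent of $H$, such that for $0<t<\varepsilon$ and $|\Gamma-\Gamma_0|<\varepsilon$ the system (3.3)–(3.5) has a unique solution $\mathbf x$ in a fixed ball about the central value. The solution is smooth in $(t,\Gamma)$.*

**Proof.** By Proposition 2.1 and (3.2), the system has the form
$$\mathcal E_0(\Gamma,\mathbf x)+\mathcal R(t,\mathbf x)=0\quad\text{in }\ell^\infty,$$
where $\mathcal R$ is $O(1/|\log t|)$ in $C^1$ norm. The map $\mathcal E_0$ is block diagonal, with only two kinds of block. It therefore suffices to show that the central value is a nondegenerate zero of each block when $\Gamma=\Gamma_0$. The contraction principle then applies uniformly in $H$.

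If $f=\sum_\mu c_\mu\kappa(z,\mu)$, a residue computation gives
$$e_0^0(\nu)=c_\nu,\qquad e_1^0(\nu)=2c_\nu\sum_{\mu\ne\nu}c_\mu\,\kappa(\nu,\mu).$$
On a plain sheet the equations become $\beta=1$ and $\beta^2\frac{q+1}{q-1}=\Gamma_0$. They have the nondegenerate solution $(1,a)$.

On a handle block, (3.4) becomes the real-affine system
$$\beta_1+\beta_2=\beta_1'+\beta_2'=1,\qquad\beta_1=\overline{\beta_1'}\in\mathbb R,\qquad\operatorname{Re}(\beta_1-\beta_2+\beta_1'-\beta_2')=0.$$
Its only solution is $\beta_i=\beta_i'=\frac12$. With these values, (3.5) becomes
$$\kappa(q_1,p)+\kappa(q_2,p)=\Gamma_0,\qquad\kappa(q_1',r)+\kappa(q_2',r)=-\Gamma_0,\qquad\log\frac{q_2}{q_1}=\log\frac{q_2'}{q_1'},$$
$$\tfrac12\kappa(q_1,q_2)+\tfrac12\kappa(q_1',q_2')-\kappa(q_1,p)-\kappa(q_1',r)=0.$$
The central value solves these equations, because
$$\kappa(1,p)+\kappa(-1,p)=\frac{1+p^2}{1-p^2}=\Gamma_0,\qquad\kappa(\pm1,r)=-\kappa(\pm1,p),\qquad\kappa(1,-1)=0.$$

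Let $s_i$ and $s_i'$ be the variations of $\log q_i$ and $\log q_i'$. Put
$$A=-\frac p{(1-p)^2},\qquad B=\frac p{(1+p)^2}.$$
These numbers do not change when $p$ is replaced by $r$, and $A+B=4AB\ne0$. The first three equations linearize to
$$As_1+Bs_2=0,\qquad As_1'+Bs_2'=0,\qquad s_1-s_2=s_1'-s_2',$$
so $s_i=s_i'$. The last equation then gives $\frac14(s_1-s_2)-2As_1=0$. Finally,
$$\det\begin{pmatrix}A&B\\ \frac14-2A&-\frac14\end{pmatrix}=2AB-\frac{A+B}4=AB\ne0 .$$
So the block is nondegenerate. ∎

When $H=\emptyset$, uniqueness implies that the parameters and the form are the same on all sheets. We denote them by $\mathbf x^\emptyset$ and $\omega^\emptyset$.

**Lemma 3.2.** *Let $H$ be finite. For a plain sheet put $d_k=|\mathbf x_k-\mathbf x^\emptyset|+\|\omega_k-\omega^\emptyset\|$, the norm being taken on the circles $C_\nu$. Then $d_k=O(2^{-|k|})$.*

**Proof.** Let $|k|$ be large. Subtracting the two equations (2.3) gives
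$$\|\omega_k-\omega^\emptyset\|\le Ct^2\max(d_{k-1},d_k,d_{k+1}).$$
Subtracting the two equations (3.3) and using nondegeneracy gives
$$|\mathbf x_k-\mathbf x^\emptyset|\le C\|\omega_k-\omega^\emptyset\|+Ct^2d_k .$$
For $t$ small it follows that $d_k\le\frac12\max(d_{k-1},d_{k+1})$. Since $(d_k)$ is bounded, iterating this inequality proves the lemma. ∎

## 4. Maximal graphs with singular points over a unit polygon

In this section and the next, $\Omega$ is a unit polygon satisfying (1.1). For a 1-Lipschitz function $w$, put $W=W[w]=\sqrt{1-|\nabla w|^2}$. The integral of $W$ is the *area* of $w$. Its Euler–Lagrange equation is the maximal graph equation
$$\operatorname{div}(\nabla w/W)=0.\tag{4.1}$$
A *light segment* is a segment along which $w$ is affine with slope one.

Let $\mathcal L$ be the set of 1-Lipschitz functions $w:\overline\Omega\to[0,1]$ that equal $0$ at the even vertices and $1$ at the odd ones. For such a function, every edge is a light segment.

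### 4.1. The variational problem

Put $\delta=c/20$, and assume $\alpha_*\le\delta$.

An even vertex $a_j$ is at distance at least $c/2$ from every edge not containing it. If the odd endpoint of the edge is not $a_{j\pm1}$, this is immediate from (1.1). For the edge $[a_{j+1},a_{j+2}]$, condition (1.1) applied to $a_{j-1}$ and $a_{j+2}$ gives $|a_{j+2}-a_j|\ge c$. So the point of this edge at distance $s$ from $a_{j+2}$ is at distance at least $\max(s,c-s)$ from $a_j$. The remaining edge is symmetric. In particular, the discs $B(a_j,2\delta)$ with $j$ even are disjoint.

For $j\in J$ define
$$R_j=\{q\in\Omega:\ |q-a_j|\le\delta,\ \ |q-a_{j-1}|\ge1,\ \ |q-a_{j+1}|\ge1\}.$$
Take coordinates in which $a_j=0$ and $a_{j\pm1}=(\pm\cos\gamma,\sin\gamma)$, where $\gamma=\alpha_j/2>0$. A point $q\in R_j$ satisfies $q_2>0$ and
$$|q|^2\ge2|q_1|\cos\gamma+2q_2\sin\gamma .$$
Hence $|q_1|\le|q|/20$ and $|q|\ge\sin\gamma$. It follows that $R_j$ is a compact subset of $\Omega$, and that
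$$\operatorname{dist}(q,\partial\Omega)\ge\tfrac12|q-a_j|\qquad(q\in R_j).\tag{4.2}$$
The set $R_j$ contains the point $q_j^0=a_{j-1}+a_{j+1}-a_j$, and $|q_j^0-a_j|\le\alpha_j$. Every point of $R_j$ is at distance more than $1$ from the odd vertices other than $a_{j\pm1}$.

Let $\mathcal L_J$ be the set of $w\in\mathcal L$ that have a zero in $R_j$ for every $j\in J$. It is compact for locally uniform convergence. It is nonempty, since it contains the minimum of $1$ and the distance to the set consisting of the even vertices and the points $q_j^0$.

**Lemma 4.1.** *Let $w\in\mathcal L$ and $q\in R_j$. Then $\min(w,|\cdot-q|)$ belongs to $\mathcal L$, and passing to it lowers the area by at most $9\sqrt{w(q)}$.*

**Proof.** The first assertion is clear. Use polar coordinates $(\varrho,\vartheta)$ about $q$. The set $U=\{w>\varrho\}$ is star-shaped and lies in $B(q,1)$. Along each ray in $U$ we have $\int(1-\partial_\varrho w)\,d\varrho\le w(q)$. Since $W^2\le2(1-\partial_\varrho w)$, the Cauchy–Schwarz inequality gives $\int_UW\le2\pi\sqrt{2w(q)}$. ∎

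We call this operation *cutting at $q$*. It creates a zero at $q$ and preserves all other zeros.

**Lemma 4.2.** *There exists $w\in\mathcal L_J$ such that $\int(W[\tilde w]-W[w])\le0$ for every $\tilde w\in\mathcal L_J$ that equals $w$ outside a bounded set.*

**Proof.** By concavity, the area over a bounded measurable set is upper semicontinuous on $\mathcal L_J$. Let $w_n\in\mathcal L_J$ maximize the area over $\Omega\cap B(0,n)$. After passing to a subsequence, $w_n\to w\in\mathcal L_J$.

Suppose $\tilde w=w$ outside $B(0,R)$, and let $\epsilon_n$ be the supremum of $|w_n-w|$ over $\Omega\cap B(0,R+2)$. In that ball, replace $w_n$ by the median of the three numbers $w_n$, $\tilde w-\epsilon_n$, $\tilde w+\epsilon_n$. The new function belongs to $\mathcal L$. It differs from $w_n$ only on
$$U_n=\{x\in\Omega\cap B(0,R):|w_n-\tilde w|>\epsilon_n\},$$
where its gradient is $\nabla\tilde w$.

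For each of the finitely many $R_j$ that meet $B(0,R)$, cut the new function at a zero of $\tilde w$ in $R_j$. Its value there is at most $\epsilon_n$. The result is in $\mathcal L_J$, so Lemma 4.1 gives, for $n$ large,
$$\int_{U_n}W[\tilde w]\le\int_{U_n}W[w_n]+O(\sqrt{\epsilon_n}).$$
The sets $U_n$ lie in $U=\{\tilde w\ne w\}$, and their indicator functions converge pointwise to that of $U$. By upper semicontinuity, $\int_UW[\tilde w]\le\int_UW[w]$. Off $U$ the two gradients agree almost everywhere. ∎

From now on $w$ is this function.

**Lemma 4.3.** *If $\alpha_*$ is small enough, depending only on $c$, then $w$ has no zero $q\in R_j$ with $|q-a_j|=\delta$.*

**Proof.** Suppose $q$ is such a zero, and put $\mu=\delta/40$. One of the vertices $b=a_{j\pm1}$ satisfies $|q-b|\le\sqrt{1+\delta^2}\le1+\mu$. Let $y$ be the point of $[q,b]$ at distance $5\mu$ from $q$. Since $w\ge1-|\cdot-b|$, we have $w\ge2\mu$ on $\overline B(y,2\mu)$.

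By (4.2), the annulus $\mathcal A=\{2\mu\le|x-y|\le10\mu\}$ lies in $\Omega\cap B(a_j,2\delta)$. On $\mathcal A$ the function
$$\psi(x)=\mu\big(\operatorname{arsinh}10-\operatorname{arsinh}(|x-y|/\mu)\big)$$
solves (4.1). It vanishes on the outer circle, and it is at most $\mu\log5<2\mu$ on the inner one. So $h=(\psi-w)^+$ vanishes on $\partial\mathcal A$. Extending $h$ by zero, we get $w+h\in\mathcal L$.

The Hessian of $\xi\mapsto\sqrt{1-|\xi|^2}$ is at most $-I$. Together with (4.1) for $\psi$, this gives
$$\int\big(W[w+h]-W[w]\big)\ge-\int_{\mathcal A}\frac{\nabla\psi\cdot\nabla h}{W[\psi]}+\frac12\int_{\mathcal A}|\nabla h|^2=\frac12\int_{\mathcal A}|\nabla h|^2 .$$
The function $h$ is 2-Lipschitz, and $h(q)=\mu(\operatorname{arsinh}10-\operatorname{arsinh}5)$. By Poincaré's inequality, the gain in area is at least $c_0\delta^2$ for an absolute constant $c_0>0$.

Now cut $w+h$ at $q_j^0$, where its value is at most $\alpha_j$. The result belongs to $\mathcal L_J$, and the loss is at most $9\sqrt{\alpha_*}$. This contradicts Lemma 4.2 if $9\sqrt{\alpha_*}<c_0\delta^2$. ∎

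### 4.2. Regularity and the periods

Choose a zero $p_j\in R_j$ of $w$ for each $j\in J$, and let $P=\{p_j:j\in J\}$. Where $w$ is smooth and $W>0$, define
$$\Theta=WI+\frac{\nabla w\otimes\nabla w}W .$$
This matrix is positive definite with determinant one. By (4.1) it is divergence free.

**Proposition 4.4.** *On $\Omega\setminus P$, the function $w$ is a smooth solution of (4.1) with $|\nabla w|<1$ and $0<w<1$. Moreover $\oint\Theta n\,ds=0$ along small circles about the points of $P$, where $n$ is the unit normal.*

**Proof.** On each disc with closure in $\Omega\setminus P$, the function $w$ maximizes the area for its boundary values. Indeed, truncating a competitor to $[0,1]$ does not lower its area. By Theorem A.1, $w$ is a smooth solution off the light segments, and each light segment can be prolonged until it reaches $\partial\Omega\cup P$. Its length is at most one.

Such a segment cannot end in the interior of an edge. If it did, it would form with part of that edge a broken line along which $w$ is monotone with slope one, and this violates the Lipschitz bound. So the segment has length one, and joins an odd vertex to an even vertex or to a point of $P$. By (1.1), the only possibilities are the segments $[p_j,a_{j\pm1}]$ of length one.

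Fix $p=p_j$. Take a small disc $B(p,3\varrho)\subset\Omega$ that meets no other point of $P$ and no light segment other than those issuing from $p$. Let $\chi$ equal $1$ on $B(p,\varrho)$, vanish outside $B(p,2\varrho)$, and be affine in $|x-p|$ on the annulus between them. For $V\in\mathbb R^2$ put
$$\Psi_\epsilon(x)=x+\epsilon\chi(x)V,\qquad w_\epsilon=w\circ\Psi_\epsilon^{-1}.$$
Then $w_\epsilon$ vanishes at $p+\epsilon V$. Off the annulus $\Psi_\epsilon$ is locally a translation. On the annulus its Jacobian is $1+\epsilon V\cdot\nabla\chi$, and
$$1-|\nabla w_\epsilon|^2\circ\Psi_\epsilon=W^2+2\epsilon\,(V\cdot\nabla w)(\nabla\chi\cdot\nabla w)+O(\epsilon^2).\tag{4.3}$$

Suppose that one or two light segments issue from $p$. If there are two, then $p=q_j^0$, and their directions are linearly independent because $\alpha_j>0$. So we can choose $V$ with $V\cdot e=-1$ for the unit direction $e$ of each segment, pointing away from $p$. By Lemma 4.3, $p+\epsilon V\in R_j$ for small $\epsilon>0$.

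By Theorem A.2, $\nabla w$ is continuous on the closed annulus and equals $e$ on the corresponding segment. The coefficient of $2\epsilon$ in (4.3) equals $1/\varrho$ there. So on a neighbourhood $N$ of the segments in the annulus, the right side of (4.3) is at least $W^2+c_1\epsilon$, with $c_1>0$. On the rest of the annulus, $W$ is bounded away from zero. Thus $w_\epsilon\in\mathcal L_J$ for small $\epsilon>0$, and its area exceeds that of $w$ by at least
$$\int_N\Big(\sqrt{W^2+c_1\epsilon}-W\Big)-C\epsilon .$$
After division by $\epsilon$, the integral tends to $\frac{c_1}2\int_NW^{-1}$, by monotone convergence. This is infinite by Lemma A.3, which contradicts Lemma 4.2.

Hence there is no light segment in $\Omega$, and $0<w<1$ on $\Omega\setminus P$ by the strong maximum principle. It also follows that $|p-a_{j\pm1}|>1$, so $p$ is an interior point of $R_j$. Now $w_\epsilon\in\mathcal L_J$ for every $V$ and for small $\epsilon$ of either sign. Differentiating the area at $\epsilon=0$ gives $\int V\cdot\Theta\nabla\chi=0$. Since $\Theta$ is divergence free, this is the last assertion. ∎

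## 5. The minimal surface associated to the maximal graph

Let
$$G=\Theta^{-1}=\frac{I-\nabla w\otimes\nabla w}W ,$$
which is also the cofactor matrix of $\Theta$. By Proposition 4.4, the vector-valued form $G\,dx$ is closed and has no periods. So there is a map $Y:\Omega\setminus P\to\mathbb R^2$ with $DY=G$. Put $X=(Y,w)$.

Regard $G$ as a Riemannian metric. Its Laplacian is $\operatorname{div}(\Theta\nabla\,\cdot)$. The functions $x_1,x_2,w,Y_1,Y_2$ are harmonic, and up to sign $Y_1,Y_2$ are harmonic conjugates of $x_2,x_1$. The metric induced by $X$ is $G/W$. Hence $X$ is a conformal minimal immersion, and its unit normal is $(-\nabla w,W)$.

### 5.1. A convex potential

Since $G>0$, we have $(Y(x)-Y(x'))\cdot(x-x')\ge0$ when $[x,x']$ misses $P$, and by continuity for all pairs. Using three points $x'$ that surround a point of $P$, we see that $Y$ is bounded near that point. So the closed form $Y\cdot dx$ has no periods.

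Therefore $Y=\nabla\phi$ for a convex function $\phi$ on $\Omega$, with $\det D^2\phi=1$ off $P$. Extend $\phi$ to a lower semicontinuous convex function on $\mathbb R^2$, equal to $+\infty$ outside $\overline\Omega$. We write $\partial\phi$ for its subdifferential.

By Moreau's theorem [R, §31], each $\zeta\in\mathbb R^2=\mathbb C$ can be written uniquely as
$$\zeta=x(\zeta)+y(\zeta),\qquad y(\zeta)\in\partial\phi(x(\zeta)),$$
and both terms are 1-Lipschitz in $\zeta$. Let $D=\{\zeta:x(\zeta)\in\Omega\setminus P\}$. On $D$ we have $\zeta=x+Y(x)$. Since $(I+G)^2=(2+\operatorname{tr}G)\,G$, this is a conformal coordinate (Lewy's map). We regard $w$ as a continuous function of $\zeta\in\mathbb C$.

**Lemma 5.1.** *The map $y:\mathbb C\to\mathbb R^2$ is proper.*

**Proof.** It suffices to prove that $\phi(x)/|x|\to\infty$ as $x\to\infty$. Indeed, $|y(\zeta)|$ then tends to infinity whenever $x(\zeta)$ does, and the case where $x(\zeta)$ stays bounded is trivial.

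Suppose the contrary. By convexity there is a unit vector $e$ such that the limit $\lambda$ of $\phi(x+se)/s$, as $s\to+\infty$, is finite. This limit does not depend on $x\in\Omega$. Take a half-strip of direction $e$ with closure in $\Omega$, and let $s\geq0$ be the coordinate along it.

The function $\phi-\lambda\,e\cdot x$ is nonincreasing in $s$, and by convexity it is bounded below by $-o(s)$ uniformly across the half-strip. So its oscillation on the rectangle $0\le s\le L$ is $h=o(L)$. Its gradient maps the concentric rectangle of half the size into a box with sides $O(h/L)$ and $O(h)$, whose area is $o(L)$. But $\nabla\phi$ is injective and area preserving off $P$, and the smaller rectangle has area proportional to $L$. This is a contradiction. ∎

**Lemma 5.2.** *If $x_0$ is an interior point of an edge, then $\partial\phi(x_0)=\emptyset$.*

**Proof.** Suppose not, and let $u$ be the outer normal of the edge. By [R, Theorem 25.6], a nonempty subdifferential contains a limit of gradients. So there is $\zeta_0\in\partial D$ with $x(\zeta_0)=x_0$. The whole ray $\zeta_0+\mathbb R_+u$ is mapped to $x_0$, so it misses $D$.

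The stereographic projection $g$ of the normal $(-\nabla w,W)$ is holomorphic on $D$, after conjugation if necessary, and $|g|<1$. Let $B$ be a small disc about $\zeta_0$. By Theorem A.2, $g$ tends to one and the same constant $g_0$, of modulus one, at all points of $B\cap\partial D$.

Extend $g-g_0$ by zero to $B\setminus D$. The extension is continuous, and holomorphic where it is nonzero, so it is holomorphic by Radó's theorem. It vanishes on a segment, hence identically. This contradicts $|g|<1$. ∎

It follows that the complement of $D$ is the union of the sets
$$C_p=\{\zeta:x(\zeta)=p\}=p+\partial\phi(p),$$
where $p$ is a vertex or a point of $P$. These sets are closed, convex, disjoint and locally finite.

**Lemma 5.3.** *Each $C_p$ has nonempty interior and regular analytic boundary. The immersion $X$ extends across $\partial C_p$ by reflection in the plane $\{x_3=w(p)\}$.*

**Proof.** Suppose that $C_p$ has at most one point. For small $\varrho$, consider the bounded harmonic function $|w-w(p)|$ on $\{\zeta\in D:|x(\zeta)-p|<\varrho\}$. With at most two exceptions, the boundary points of this set on the Riemann sphere lie over the circle $|x-p|=\varrho$. There the function has a positive lower bound. By Lindelöf's maximum principle the same bound holds inside. This is absurd, since $w(x)\to w(p)$ as $x\to p$.

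So $C_p$ is a convex set with more than one point. Map a one-sided neighbourhood in $D$ of a point of $\partial C_p$ conformally onto a half-disc. The harmonic functions $x-p$ and $w-w(p)$ vanish on the diameter, so they extend by odd reflection. Then $Y$, being conjugate to $x$, extends by even reflection.

By Hopf's lemma, $dw\ne0$ on the diameter. So the extension of $X$ is an immersion, and $Y=\zeta-p$ parametrizes $\partial C_p-p$ regularly. This also excludes an endpoint of a segment or a ray, where the parametrization would turn back. A full line is excluded because the recession cone of $\partial\phi(p)$ is the normal cone of $\Omega$ at $p$, which contains no line. ∎

The same description of the recession cone shows that $\partial C_p$ is a circle when $p\in P$, and a properly embedded line when $p$ is a vertex.

### 5.2. Embeddedness and the ends

**Proposition 5.4.** *The surface $X(\overline D)$ and its mirror image in $\{x_3=0\}$ form a properly embedded minimal surface $M\subset\mathbb R^3/(0,0,2)$. Its genus and its ends are as stated in Theorem 1.2.*

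**Proof.** The map $y$ is injective. Otherwise there would be two points $x\ne x'$ with a common subgradient. It would then be a subgradient at every point of $[x,x']$. This is impossible in $\Omega\setminus P$, where $D^2\phi>0$, and impossible on an edge by Lemma 5.2.

By Lemma 5.1, $X(\overline D)$ is therefore a properly embedded graph in the slab $0\le x_3\le1$. It meets the two boundary planes exactly along its boundary. By Lemma 5.3, $M$ is smooth and properly embedded, and it is the double of $\overline D$.

Join $C_{a_j}$ to $C_{a_{j+1}}$ by an arc $\gamma$ in $D$. Then $x(\gamma)$ and the edge $[a_j,a_{j+1}]$ bound a subdomain of $\Omega$. By Lemma 5.2, its preimage under $x$ is one of the two components of $\mathbb C\setminus(\gamma\cup C_{a_j}\cup C_{a_{j+1}})$. This component is a Jordan domain on the sphere, with $\infty$ on its boundary, and it contains only finitely many of the compact sets $C_p$.

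Map it conformally onto the half-strip $\{\sigma+i\tau:\sigma>0,\ 0<\tau<1\}$, with $\infty$ corresponding to $\infty$. For $\sigma$ large, $(x,w)$ is harmonic, bounded, and constant on each of the two sides. So it differs from an affine function of $\tau$ by $O(e^{-\pi\sigma})$, together with its derivatives. Passing to conjugates, we obtain
$$Y=y_0\pm\sigma u_j+O(e^{-\pi\sigma}),$$
while $w$ is $\tau$ or $1-\tau$ up to the same error. The sign is $+$, by monotonicity of $Y$. The double of this half-strip is thus a Scherk-type end of direction $u_j$.

Topologically, $\overline D$ is obtained from $\overline\Omega$ by deleting the open edges, replacing each vertex by a boundary line, and replacing each point of $P$ by a boundary circle. Its double has genus $\#P=\#J$ and one annular end for each edge, in the order of the edges.

If $\Omega$ is unbounded, take a divergent sequence of arcs in $D$ joining $C_{a_{-n}}$ to $C_{a_n}$. Each arc separates $\overline D$ into two connected parts, one of which has exactly the $2n$ ends found above. So there is exactly one further end, and it is a limit of the others. ∎

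## 6. The proofs of the theorems

### 6.1. The proof of Theorem 1.1

Let $\mathbf x$ be given by Proposition 3.1. We may assume $|e_0(\nu)|\ge\frac14$ for all $\nu$, with $e_0(\nu)$ negative at upper nodes and positive at lower nodes.

By (2.4), (2.5) and (3.1), the sum of the $e_{-1}(\nu)$ over a sheet is zero. So $\omega_k$ has residue $-1$ at $\infty$. Since $f_k$ vanishes at $0$ and $\infty$, these two points are horizontal Scherk-type ends, with periods $\pm T$ and directions $(\mp1,0)$.

The homology of $\Sigma$ is generated by the loops around the ends, the waists, and one cycle for each handle block. Hence $X:\Sigma\to\mathbb R^3/T$ is well defined. It is an immersion by Proposition 2.1(a). We now prove that it is a proper embedding.

**The necks.** Fix $R>1$ and write $v=t\xi$. By Proposition 2.1(c), on $1/R\le|\xi|\le R$ we have, up to a translation,
$$X/t=e_0(\nu)\big(\xi+1/\overline\xi,\ 2\log|\xi|\big)+O(t)$$
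in $C^1$. This is a piece of a catenoid, so the region is embedded for $t$ small. Also $Z=\log z+\text{const}+O(t)$ on $S_k$. So distinct necks attached to the same sheet have disjoint horizontal projections.

**The sheets.** In the interior of $S_k$, the Jacobian of $Z$ is positive, because $|tf_k|<1$. Each waist projects onto a small, positively oriented Jordan curve. Extend $Z$ over the removed discs by homeomorphisms onto the interiors of these curves.

We obtain a proper map $\mathbb C^*\to\mathbb C/2\pi i\mathbb Z$ of degree one, which is an orientation-preserving local homeomorphism off the waists. Each point outside the projected waists therefore has exactly one preimage. Since $Z$ is open in the interior of $S_k$, it is injective on $S_k$.

**The heights.** On $\{|f_k|\le2K\}$ we have $X_3=h_k+O(t)$ for a constant $h_k$. On the annulus $t\le|v|\le1/(2K)$ about a node $\nu$ of $\Sigma_k$,
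$$X_3=h_k+2t\,e_0(\nu)\log|v|+O(t).\tag{6.1}$$
Compare the two sides of a waist between $S_k$ and $S_{k+1}$. We find that the waist has height $\lambda_k+O(t)$, where $\lambda_k=\frac12(h_k+h_{k+1})$, and that
$$h_{k+1}-h_k\ge t|\log t|-O(t).$$
Thus $X(S_k)$ lies in the slab $\lambda_{k-1}-Ct\le x_3\le\lambda_k+Ct$. In particular, non-adjacent sheets have disjoint images.

Suppose a point of $S_k$ and a point of $S_{k+1}$ have the same image. Its height is $\lambda_k+O(t)$. By (6.1), both points lie in regions $|v|\le Rt$ of necks joining these two sheets, with $R$ independent of $t$. So they are the same point of $\Sigma$. Hence $X$ is injective. It is proper because each sheet is proper and $h_k\to\pm\infty$ as $k\to\pm\infty$.

Assertion 1 is now clear from the construction of $\Sigma$. Assertion 2 follows from Lemma 2.2 and (3.3).

If $H=\emptyset$, all sheets carry the same data, so the shift $k\mapsto k+1$ is induced by a non-horizontal translation. The quotient by twice this translation is a properly embedded torus with four parallel ends. By [PRT] it is a KMR example.

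If $H$ is finite, Lemma 3.2 shows that the two immersions differ on $S_k$ by a constant vector $\tau_k$ and an error $O(2^{-|k|})$. Comparison along the waists gives $\tau_{k+1}-\tau_k=O(2^{-|k|})$. So $\tau_k$ converges as $k\to\pm\infty$, which proves assertion 3.

Finally, consider an isometry of $\mathbb R^3/T$ that preserves the surface. Its linear part $L$ preserves $\pm T$ and the directions of the ends, so it is diagonal. The isometry therefore permutes the waists, which are the components of the set where the normal is horizontal. It takes separating waists to separating waists. Hence $LF=\pm F$, where $F$ is the flux in assertion 2. If $\operatorname{Re}\Gamma\cdot\operatorname{Im}\Gamma\ne0$, all three components of $F$ are nonzero, so $L=\pm I$.

The isometry also acts on the levels of necks, by an isometry of $\mathbb Z$ that preserves $H$. If this action is trivial, the isometry is a translation preserving a small waist, so it is the identity. This proves assertion 4. ∎

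### 6.2. The proof of Theorem 1.2

Choose $\alpha_*$ as in Lemma 4.3, and apply Propositions 4.4 and 5.4. ∎

A vertical line through a boundary point of $X(\overline D)$ meets $M$ exactly once. So $T$ is the shortest vertical period, and the handles do not come from passing to a covering.

### 6.3. The proof of Theorem 1.3

Assume statement 2, and define vertices by $a_{j+1}-a_j=ie^{i\theta_j}$. They bound an unbounded unit polygon, with $u_j=e^{i\theta_j}$ and $\alpha_j=\theta_j-\theta_{j-1}$. For $l\ge1$, projecting onto the direction of the middle edge gives
$$|a_{m+l+1}-a_{m-l}|\ge1+\sum_{s=1}^l\big(\cos(\theta_{m+s}-\theta_m)+\cos(\theta_m-\theta_{m-s})\big).$$
Every term of the sum is nonnegative, because its two angles add up to at most $\pi$.

The first term is $\cos\alpha_m+\cos\alpha_{m+1}$. It is positive: infinitely many $\alpha_j$ are nonzero, so $\alpha_m+\alpha_{m+1}<\pi$. It also tends to $2$ as $|m|\to\infty$. Hence (1.1) holds for some $c>0$.

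After shifting the indices if necessary, infinitely many even vertices have $\alpha_j>0$. All but finitely many of them have $\alpha_j<\alpha_*$. Choose $k$ of these and apply Theorem 1.2. This gives statement 1.

Conversely, let $M$ be as in statement 1, and suppose that $\theta_N-\theta_{-N}>\pi$ for some $N$. Outside a large solid cylinder, the ends $E_N$ and $E_{-N}$ divide $\mathbb R^3/T$ into two open regions. Let $V$ be the region that eventually contains each $E_j$ with $|j|>N$. It lies within bounded distance of a wedge of angle less than $\pi$.

The linear function $\ell$ along the bisector of this wedge is proper and bounded below on $\overline V$. It is harmonic on $M\cap V$, which is a proper surface with compact boundary. So
$$\int_{M\cap V\cap\{\ell=s\}}|\nabla\ell|$$
is finite, and does not depend on the large regular value $s$. As $s\to\infty$, each $E_j$ with $|j|>N$ contributes $|T|\,\ell(e^{i\theta_j})$. These contributions have a positive lower bound and there are infinitely many of them, which is a contradiction. ∎

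## 7. Appendix A

The first statement is due to Bartnik and Simon [BS, Theorem 3.2 and Corollary 4.2].

**Theorem A.1.** *Let $w$ maximize the area on a disc among the 1-Lipschitz functions with the same boundary values. Then every light segment in the disc extends to a light segment joining two boundary points. On the complement of these chords, which is open, $w$ is a smooth solution of (4.1) with $|\nabla w|<1$.*

The second statement is the straight line lemma of Jenkins and Serrin, expressed for the conjugate function.

**Theorem A.2.** *Let $w$ solve (4.1) in a half-disc. Suppose that the diameter is a light segment, along which $w$ increases in the unit direction $e$. Then $\nabla w\to e$ at the interior points of the diameter.*

Indeed, the function conjugate to $w$ solves the minimal graph equation and diverges on the diameter [MT, Lemma 1]. So the normal of its graph converges to a horizontal normal of the diameter [JS, Lemma 1].

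**Lemma A.3.** *Let $w$ be 1-Lipschitz near a light segment. Then $W^{-1}$ is not integrable in any neighbourhood of an interior point of the segment.*

**Proof.** Choose coordinates $(s,d)$ in which the segment is $[0,l]\times\{0\}$, and normalize so that $w(s,0)=s$. Comparison with the two endpoints gives
$$l-\sqrt{(l-s)^2+d^2}\le w(s,d)\le\sqrt{s^2+d^2}.$$
So $|w-s|\le Cd^2$ on any interval $[s_0,s_1]\subset(0,l)$. Therefore
$$\int_{s_0}^{s_1}W^2\,ds\le2\int_{s_0}^{s_1}(1-\partial_sw)\,ds\le Cd^2$$
for almost every $d$. By Jensen's inequality, $\int_{s_0}^{s_1}W^{-1}ds\ge c'/|d|$ with $c'>0$, and this is not integrable in $d$. ∎
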